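\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}

\title{Guarding Plane Graphs with $n/3$ Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We guard all faces of an $n$-vertex plane graph with $\lfloor n/3\rfloor$ edges, which we find in polynomial time.
An edge \emph{guards} a face if at least one of its two ends lies on the boundary of that face.
The best general upper bound so far was $3n/8$, while $\lfloor n/3\rfloor$ edges are sometimes needed, and so our result closes a gap that dates from 1997.
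The proof obtains a special $2$-coloring from edge contractions and the Four Color Theorem, and then applies a planar density argument to the Gallai--Edmonds decomposition of the monochromatic edges.
\end{abstract}

\section{Introduction}

Guarding problems go back to the art gallery theorem of Chv\'atal~\cite{Chvatal}.
Their study on polyhedral terrains, by Bose, Shermer, Toussaint and Zhu~\cite{BSTZ}, led to a purely combinatorial question about plane graphs, in which a guard patrols one edge and sees all the faces at both of its ends.

Formally, a set $\Gamma$ of edges of a simple plane graph $G$ \emph{guards} $G$ if the boundary of every face, including the outer one, contains an end of an edge of~$\Gamma$.
The question is how many edges are needed, in the worst case, when $G$ has $n$ vertices.
To exclude trivialities, one assumes that $n\ge3$ and that $G$ has an edge.

\medskip
We first recall the history of the upper bound.
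Everett and Rivera-Campo~\cite{ERC} combined the Four Color Theorem with matchings to show that $\lfloor n/3\rfloor$ edges suffice for triangulations, and $2n/5$ edges for all plane graphs.
Bose, Kirkpatrick and Li~\cite{BKL} replaced the four colors by two.
They showed that $\lfloor n/3\rfloor$ edges suffice whenever the vertices can be $2$-colored so that every face has both colors and also a monochromatic edge, and they derived the bound $n/3+\alpha$, where $\alpha$ is the number of quadrilateral faces.

Biniaz, Bose, Ooms and Verdonschot~\cite{BBOV} improved the latter bound to $n/3+\alpha/9$, and to $n/3$ if the quadrilateral faces are far apart.
By an inductive argument they also obtained $3n/8$ for all plane graphs, which is the best general bound that we know of.
Moreover, they found a plane graph with no $2$-coloring of the kind just described, so this method alone cannot give $n/3$ in general.
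Later, Jungeblut and Ueckerdt~\cite{JU} proved the bound $\lfloor n/3\rfloor$ for quadrangulations and $\lfloor 2n/7\rfloor$ for stacked triangulations.

The known lower bound of $\lfloor n/3\rfloor$ is easy to see: draw $\lfloor n/3\rfloor$ disjoint triangles side by side, and leave the remaining vertices isolated.
No edge guards the insides of two of the triangles.
Whether $\lfloor n/3\rfloor$ edges always suffice was left open by all these works (see~\cite{BBOV,JU}).

\paragraph{New contribution.}
We answer this question in the affirmative.

\begin{theorem}\label{thm:main}
Every simple plane graph with $n\ge3$ vertices and at least one edge can be guarded by at most $\lfloor n/3\rfloor$ edges.
Such a set of edges can be found in polynomial time.
\end{theorem}

The strategy comes from a different subject.
Hlin\v en\'y and M\'alik~\cite{HM}, building on Huang, Guo and Yuan~\cite{HGY}, recently proved that planar graphs have conflict-free colorings with four colors.
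They contract a maximum matching and apply the Four Color Theorem, which takes care of everything except the unmatched vertices.
These are then moved around within the Gallai--Edmonds decomposition.
Their key point is that an obstruction which cannot be resolved locally must be richly attached to the Gallai--Edmonds set $A$ (in the basic case, to four of its vertices), and in a planar graph such obstructions cannot outnumber~$A$.

We use this idea with faces in the role of the obstructions.
Unlike in~\cite{BKL}, we allow faces without a monochromatic edge.
By contracting suitable edges before coloring, we make sure that a monochromatic edge leaves such a face next to each of its (at least four) edges.
A density argument then shows that some maximum matching of the monochromatic edges reaches all the faces that cannot be handled locally.
The final count of guards refines that of~\cite{ERC,BKL}, and our preliminary reductions extend the inductive method of~\cite{BBOV}.

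\paragraph{Paper organization.}
Section~\ref{sec:prelim} collects the tools and the basic count of guards.
In Section~\ref{sec:separations} we reduce the problem to $3$-connected graphs of a special kind.
Section~\ref{sec:coloring} constructs the $2$-coloring (Lemma~\ref{lem:coloring}).
Section~\ref{sec:difficult} identifies the difficult faces and the configurations around them, and Section~\ref{sec:density} bounds their number (Lemma~\ref{lem:density}).
The proof of the bound is finished in Section~\ref{sec:completing}, and the algorithm is given in Section~\ref{sec:algorithm}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and, except in Section~\ref{sec:coloring}, simple.
We write $|K|$ for the number of vertices of a graph~$K$.
Plane graphs are viewed as drawn on the sphere, and we use the following standard facts about them (see, e.g.,~\cite{MT}).
If a plane graph has a cycle, then the boundary of every face contains a cycle.
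In a $2$-connected plane graph every face is bounded by a cycle.
In a $3$-connected one these cycles are induced, and any two of them are disjoint, or meet in one vertex, or meet in one edge.

\paragraph{Colorings.}
A \emph{$2$-coloring} assigns the color $1$ or $2$ to every vertex, with no restriction.
An edge is \emph{monochromatic} if its ends have the same color, and \emph{bichromatic} otherwise.
Our $2$-colorings will be derived from proper $4$-colorings.

\begin{theorem}[Appel and Haken~\cite{AH}, Robertson, Sanders, Seymour and Thomas~\cite{RSST}]\label{thm:4CT}
Every planar graph has a proper $4$-coloring, and one can be computed in polynomial time.
\end{theorem}

\paragraph{Matchings.}
For a matching $M$, the set of ends of its edges is denoted by $V(M)$, and the other vertices are \emph{unmatched}.
A graph $K$ is \emph{factor-critical} if $K-v$ has a perfect matching for each vertex~$v$.
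Such a graph is either a single vertex, and then we call it \emph{trivial}, or it has minimum degree at least~$2$.

\begin{theorem}[Gallai--Edmonds decomposition; see~\cite{Edmonds,LP}]\label{thm:GE}
Let $H$ be a graph.
Let $D$ be the set of vertices left unmatched by at least one maximum matching of $H$, let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and let $C$ be the set of the remaining vertices.
Then the following hold.
\begin{enumerate}[a)]
\item The components of $H[D]$ are factor-critical.
\item The graph $H[C]$ has a perfect matching.
\item Some matching of $H$ joins all the vertices of $A$ to pairwise distinct components of $H[D]$.
\end{enumerate}
The sets $D$, $A$ and $C$ can be computed in polynomial time.
\end{theorem}

\paragraph{A monochromatic matching yields three sets of guards.}
The next statement describes what we are looking for.
For $Z=\emptyset$ it is the counting argument of~\cite{ERC,BKL}.

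\begin{observation}\label{obs:three}
Let $G$ be a $2$-colored plane graph with $n$ vertices, none of them isolated.
Let $M$ be a matching of monochromatic edges and let $Z\subseteq V(G)$.
Suppose that every face has
\begin{enumerate}[a)]
\item a vertex of color $1$ outside $Z$ and a vertex of color $2$ outside $Z$, and
\item a vertex in $V(M)\cup Z$.
\end{enumerate}
Then $G$ can be guarded by at most $\lfloor n/3\rfloor$ edges.
\end{observation}

\begin{proof}
Pick an edge $e_v$ of $G$ at every unmatched vertex~$v$.
For $i=1,2$, let $\Gamma_i$ consist of the edges of $M$ with ends of color $i$ and the edges $e_v$ for the unmatched vertices $v\notin Z$ of color~$i$.
Let $\Gamma_3$ consist of $M$ and the edges $e_v$ for the unmatched vertices $v\in Z$.
The sets $\Gamma_1$ and $\Gamma_2$ guard $G$ by a), and $\Gamma_3$ does by~b).
Their sizes sum to at most $2|M|+(n-2|M|)=n$, so the smallest of them is as required.
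\end{proof}

\section{Small separations and irreducible graphs}\label{sec:separations}

For the sake of induction we slightly strengthen the problem.
A \emph{basic cycle} of a plane graph $G$ is a cycle bounding a face of a $2$-connected block of $G$, where the block is considered as a plane graph on its own.
Let $g(G)$ be the least number of edges of $G$ whose ends meet all basic cycles.
We are going to prove that $g(G)\le\lfloor |G|/3\rfloor$ for all plane graphs.

\begin{observation}\label{obs:basic}
The following hold for every plane graph $G$.
\begin{enumerate}[a)]
\item If $G$ has a cycle, then $G$ can be guarded by $g(G)$ edges.
\item If $G=G_1\cup G_2$, where $G_1$ and $G_2$ share at most one vertex, then $g(G)\le g(G_1)+g(G_2)$.
\item If $X\subseteq V(G)$, $\Gamma\subseteq E(G)$, and every cycle meeting $X$ contains an end of an edge of $\Gamma$, then $g(G)\le|\Gamma|+g(G-X)$.
\end{enumerate}
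\end{observation}

\begin{proof}
For a), the boundary of any face $f$ contains a cycle.
In the block containing this cycle, it bounds the face which includes $f$, and so it is basic.
For b), every $2$-connected block of $G$ is a block of $G_1$ or of~$G_2$.
For c), consider a basic cycle of $G$ that avoids~$X$.
Its block in $G-X$ is a subgraph of its block in $G$, so the cycle is basic in $G-X$ as well.
\end{proof}

A \emph{separation} of $G$ is a partition $(L,X,R)$ of $V(G)$ such that $L$ and $R$ are nonempty and no edge joins $L$ to~$R$.
Its \emph{order} is~$|X|$.

\begin{definition}[Irreducible graph]
A plane graph is \emph{irreducible} if it is $3$-connected and, in every separation $(L,X,R)$ of order $3$, the set $X$ is independent.
\end{definition}

In particular, every triangle of an irreducible graph bounds a face.
The next lemma profits from rounding down on both sides of a separation.

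\begin{lemma}\label{lem:reduce}
Let $G$ be a plane graph with $n\ge4$ vertices that is not irreducible.
If $g(G')\le\lfloor|G'|/3\rfloor$ for all plane graphs $G'$ with fewer than $n$ vertices, then $g(G)\le\lfloor n/3\rfloor$.
\end{lemma}

\begin{proof}
If $G$ is not $3$-connected, let $(L,X,R)$ be a separation of minimum order.
Otherwise, let it be a separation of order $3$ with an edge inside~$X$.
Either way the order is minimum, so every vertex of $X$ has neighbors in both $L$ and~$R$.
Put $\ell=|L|$ and $r=|R|$.
Congruences below are modulo $3$, and the cases are listed up to exchanging $L$ and~$R$.

It suffices to show that $g(G)\le n/3$.
By \emph{taking} some edges we mean applying Observation~\ref{obs:basic}\,c) to these edges and the set of their ends, and then Observation~\ref{obs:basic}\,b) and the hypothesis to what remains of the two sides.
If $X=\emptyset$, then Observation~\ref{obs:basic}\,b) is enough.

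\smallskip\noindent\textbf{Case I.} $X=\{u\}$.
If $\ell\not\equiv2$, then Observation~\ref{obs:basic}\,b) gives
\[
g(G)\le\Bigl\lfloor\frac{\ell+1}3\Bigr\rfloor+\Bigl\lfloor\frac{r+1}3\Bigr\rfloor\le\frac\ell3+\frac{r+1}3=\frac n3 .
\]
If $\ell\equiv r\equiv2$, we take an edge at $u$ and get $g(G)\le1+\frac{\ell-2}3+\frac{r-2}3<\frac n3$.

\smallskip\noindent\textbf{Case II.} $X=\{u,v\}$, so that $G$ is $2$-connected and $n=\ell+r+2$.
\begin{itemize}
\item If $\ell\equiv0$, we take an edge from $u$ to $L$ and an edge from $v$ to $R$.
Then $g(G)\le2+\frac{\ell-3}3+\frac{r-1}3=\frac n3$.
\item If $L=\{x\}$, let $y\in R$ be a neighbor of~$u$.
Every cycle through $x$ contains $u$, so Observation~\ref{obs:basic}\,c) with the edge $uy$ gives $g(G)\le1+g(G-\{u,x,y\})\le\frac n3$.
\item If $\ell\equiv1$ and $\ell\ge4$, then there are two disjoint edges from $X$ to~$L$.
Indeed, otherwise $u$ and $v$ would have the same single neighbor in $L$, which would be a cutvertex.
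We take these two edges and get $g(G)\le2+\frac{\ell-4}3+\frac r3=\frac n3$.
\item If $\ell\equiv r\equiv2$, we take an edge at $u$ and an edge at $v$.
Then $g(G)\le2+\frac{\ell-2}3+\frac{r-2}3=\frac n3$.
\end{itemize}

\noindent\textbf{Case III.} $X=\{u,v,w\}$ with $uv\in E(G)$, so that $n=\ell+r+3$.
\begin{itemize}
\item If $\ell\equiv0$, we take $uv$ and an edge from $w$ to $L$.
Then $g(G)\le2+\frac{\ell-3}3+\frac r3=\frac n3$.
\item If $\ell\equiv2$, we take $uv$ and an edge from $w$ to $R$.
Then $g(G)\le2+\frac{\ell-2}3+\frac{r-1}3=\frac n3$.
\item If $\ell\equiv r\equiv1$, we take only $uv$.
The two remaining sides share $w$ and have $\ell+1$ and $r+1$ vertices.
Hence $g(G)\le1+\frac{\ell-1}3+\frac{r-1}3<\frac n3$.\qedhere
\end{itemize}
\end{proof}

\section{Good colorings via contraction}\label{sec:coloring}

We cannot demand a monochromatic edge on every face, and so we demand one next to every bichromatic edge instead.
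Since the construction contracts edges, we have to allow parallel edges in this section.

A \emph{map} is a connected loopless plane multigraph in which every facial walk has length at least~$3$.
Each edge occurs exactly twice in the facial walks, and we call these two occurrences its \emph{sides}.

\begin{definition}[Good coloring]\label{def:good}
In a $2$-colored map, a side of an edge is \emph{protected} if the edge directly before it or directly after it in its facial walk is monochromatic.
The coloring is \emph{good} if every face has vertices of both colors and every bichromatic edge has a protected side.
\end{definition}

\begin{lemma}\label{lem:coloring}
Let $G$ be a map and let $\sigma$ be a side of an edge $e_0$ of~$G$.
Then $G$ has
\begin{enumerate}[a)]
\item a good coloring in which $e_0$ is monochromatic, and
\item a good coloring in which $e_0$ is bichromatic and $\sigma$ is protected.
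\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements together by induction on the number of edges.

\smallskip\noindent\textbf{Case I.} $G$ has parallel edges $e$ and $e'$, with ends $u$ and~$v$.

These edges split the sphere into two closed discs $\Delta_1$ and $\Delta_2$, where $\Delta_1$ contains the face of~$\sigma$.
Let $G_i$ be obtained from the part of $G$ drawn in $\Delta_i$ by gluing $e$ and $e'$ together into one edge~$e_i$.
The facial walks of $G_i$ are those of the faces of $G$ in~$\Delta_i$.
Hence $G_i$ is a map with fewer edges than $G$, and the sides in $G$ correspond bijectively to the sides in $G_1$ and~$G_2$.
One side of $e_i$ is a side of $e$, and the other is a side of~$e'$.

We color $G_1$ by applying the desired statement, a) or b), to~$\sigma$.
If $e_1$ is monochromatic, we color $G_2$ by applying a) to~$e_2$.
Otherwise $e_1$ has a protected side, and by symmetry we may assume that it is a side of~$e$.
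We then color $G_2$ by applying b) to the side of $e_2$ that is a side of~$e'$.
After exchanging the two colors in $G_2$ if necessary, the colorings agree on $u$ and~$v$.
In their union, $e$ and $e'$ are both monochromatic or both have a protected side.
All other requirements are inherited from $G_1$ and~$G_2$.

\smallskip\noindent\textbf{Case II.} $G$ is simple and has an edge $e\ne e_0$ such that $G/e$ is a map.

Here the contraction keeps parallel edges, so the facial walks of $G/e$ arise from those of $G$ by omitting~$e$.
We color $G/e$ by induction and give both ends of $e$ the color of the contracted vertex.
Every face keeps both colors.
A protected side stays protected, because only the monochromatic edge $e$ can be inserted next to it.

\smallskip\noindent\textbf{Case III.} $G$ is simple and has no such edge.

Then every edge $e\ne e_0$ lies on a facial walk of length $3$, or occurs twice on a facial walk of length~$4$.
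As $G$ is simple and connected, the second option means that $G$ is a path with two edges.

Since $G\ne K_2$, every edge has an end of degree at least~$2$.
So in every facial walk, read in a suitable direction, we can select consecutive edges $xy$ and $yz$ with $x\ne z$.
In the walk containing $\sigma$ we select them so that the first one is $\sigma$, and we denote their ends by $x_0,y_0,z_0$.
In each face we draw the edge $xz$, unless it is already present in the graph, and we properly $4$-color the resulting plane graph by Theorem~\ref{thm:4CT}.
Every face of $G$ now has at least three colors.
Therefore any splitting of the four colors into two pairs gives a $2$-coloring in which every face has both colors.

For a) we pair the color of $x_0$ with that of $y_0$, and for b) we pair the color of $y_0$ with that of~$z_0$.
Exactly one of the edges $e_0=x_0y_0$ and $y_0z_0$ becomes monochromatic, so the requirements on $e_0$ and $\sigma$ hold.
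If $G$ is a path with two edges, this finishes the proof.
Otherwise every bichromatic edge $e\ne e_0$ lies on a triangular face.
That face has a monochromatic edge, which protects a side of~$e$.
\end{proof}

\section{Difficult faces and their configurations}\label{sec:difficult}

Throughout this section and the next one, $G$ is an irreducible plane graph with a fixed good coloring.
Let $H$ be the spanning subgraph of $G$ formed by the monochromatic edges.
Every triangle of $G$ bounds a face and so has both colors; hence \emph{$H$ is triangle-free}.
Let $D,A,C$ be the Gallai--Edmonds decomposition of~$H$.
From now on, a \emph{component} means a component of $H[D]$.

We first choose the set $Z$ for Observation~\ref{obs:three}.
Let $Z\subseteq D$ be inclusion-maximal subject to the following two conditions, which the empty set satisfies:
\begin{enumerate}
\item[(Z1)] $Z$ contains at most one vertex of each component;
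\item[(Z2)] every face of $G$ has vertices of both colors outside~$Z$.
\end{enumerate}
A component is \emph{tight} if it is disjoint from~$Z$.

\begin{definition}[Difficult face]
A face of $G$ is \emph{difficult} if all its vertices lie in tight components, no two of them in the same one.
\end{definition}

The other faces will need no attention.
All edges of a difficult face $Q$ are bichromatic, since the ends of a monochromatic one would share a component.
So $Q$ has even length at least $4$, and it has at least two vertices of each color, none of them in~$Z$.
By Definition~\ref{def:good}, every edge of $Q$ has a protected side, which must belong to the face on the other side of that edge.
This justifies the next definition.

\begin{definition}[Exit]
For every difficult face $Q$ and every edge $e$ of $Q$, fix a monochromatic edge $az$ that is consecutive to $e$ on the other face containing $e$, where $a$ is an end of~$e$.
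We call $az$ the \emph{exit} of $e$, with \emph{base} $a$ and \emph{target}~$z$.
The exit is \emph{outer} if $z\in A$.
Otherwise $z$ lies in the component of $a$, and the exit is \emph{inner}.

A vertex of $Q$ is a \emph{double corner} of $Q$ if both edges of $Q$ at this vertex have inner exits based at it.
\end{definition}

We would like consecutive exits of a difficult face to lead to different places.
Figure~\ref{fig:conf} shows the three ways in which this could fail.
We now exclude the first two and limit the third.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
 bl/.style={circle,draw,fill=black,inner sep=1.6pt},
 wh/.style={circle,draw,fill=white,inner sep=1.6pt}]
\begin{scope}
\node[wh,label=left:$a$] (a) at (-1,0) {};
\node[bl,label=below:$b$] (b) at (0,0.7) {};
\node[wh,label=right:$c$] (c) at (1,0) {};
\node[bl] (d) at (0,-1) {};
\node[bl,label=above:$z$] (z) at (0,1.8) {};
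\draw (a)--(b)--(c)--(d)--(a);
\draw[ultra thick] (b)--(z);
\draw[dashed] (a) to[bend left=40] (z) (c) to[bend right=40] (z);
\node at (0,-0.4) {$Q$};
\node at (0,-1.6) {\footnotesize (i) one base, one target};
\end{scope}
\begin{scope}[xshift=5cm]
\node[bl,label=left:$a$] (a) at (-1,0) {};
\node[wh,label=below:$b$] (b) at (0,0.7) {};
\node[bl,label=right:$c$] (c) at (1,0) {};
\node[wh] (d) at (0,-1) {};
\node[bl,label=above:$z$] (z) at (0,1.8) {};
\draw (a)--(b)--(c)--(d)--(a) (b)--(z);
\draw[ultra thick] (a)--(z)--(c);
\node at (0,-0.4) {$Q$};
\node at (0,-1.6) {\footnotesize (ii) two bases, one target};
\end{scope}
\begin{scope}[xshift=10cm]
\node[wh,label=left:$a$] (a) at (-1,0) {};
\node[bl,label=below:$b$] (b) at (0,0.7) {};
\node[wh,label=right:$c$] (c) at (1,0) {};
\node[bl] (d) at (0,-1) {};
\node[bl,label=above:$z_1$] (z) at (-0.9,1.7) {};
\node[bl,label=above:$z_2$] (y) at (0.9,1.7) {};
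\draw (a)--(b)--(c)--(d)--(a);
\draw[ultra thick] (z)--(b)--(y);
\draw[dashed] (a) to[bend left=25] (z) (c) to[bend right=25] (y);
\node at (0,-0.4) {$Q$};
\node at (0,-1.6) {\footnotesize (iii) a double corner};
\end{scope}
\end{tikzpicture}
\caption{The exits (thick) of two consecutive edges $ab$ and $bc$ of a difficult face~$Q$. Dashed curves stand for the remaining parts of face boundaries.}
\label{fig:conf}
\end{figure}

\begin{lemma}\label{lem:outer}
If two consecutive edges of a difficult face have outer exits, then the targets of these exits are distinct.
\end{lemma}

\begin{proof}
Let $ab$ and $bc$ be consecutive edges of a difficult face $Q$, and let $f_1$ and $f_2$ be the other faces containing them, respectively.
We have $f_1\ne f_2$, as no face shares two edges with~$Q$.
Suppose that both exits have the target $z\in A$.
Their bases have the color of $z$, so either both bases are $b$, or they are $a$ and~$c$.

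In the first case, the edge $bz$ is next to both $ba$ and $bc$ in the rotation at $b$, and the only faces at $b$ are $Q$, $f_1$ and~$f_2$.
The faces $f_1$ and $f_2$ contain the vertex $z\notin Z$ of the same color as~$b$.
The face $Q$ also has a second vertex of this color outside~$Z$.
Since the component of $b$ is tight, $Z\cup\{b\}$ satisfies (Z1) and (Z2), contrary to the maximality of~$Z$.

In the second case, $f_1$ and $f_2$ share the vertices $b$ and $z$, so by $3$-connectivity they share the edge~$bz$.
Being bounded by induced cycles, they are the triangles $abz$ and~$cbz$.
Thus the neighbors of $b$ are exactly $a$, $c$ and~$z$.
They separate $b$ from a fourth vertex of $Q$, which differs from $z$ because it lies in~$D$.
As $az$ is an edge, this contradicts the irreducibility of~$G$.
\end{proof}

Let $K$ be a nontrivial tight component.
The edges of $K$ at a vertex $b$ of $K$ cut a small disc around $b$ into $\deg_K(b)$ sectors, which we call \emph{angles} of~$K$.
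So $K$ has $2|E(K)|$ angles in total.
If $b$ is a double corner of a difficult face $Q$, we say that $Q$ \emph{fills} the angle at $b$ that it meets.

\begin{lemma}\label{lem:angles}
Let $K$ be a nontrivial tight component.
Every angle of $K$ is filled by at most one face, and at every vertex of $K$ there is an angle that is not filled.
\end{lemma}

\begin{proof}
Let $b\in V(K)$ be a double corner of $Q$, with the edges $ba,bc$ of $Q$ and their exits $bz_1,bz_2$.
The edges $bz_1,ba,bc,bz_2$ are consecutive in the rotation of $G$ at~$b$.
Hence the angle filled by $Q$ meets exactly three faces of $G$, namely $Q$ and two faces containing the monochromatic edges $bz_1$ and $bz_2$, respectively.
The latter two are not difficult, which proves the first claim.

Each of these three faces has a vertex outside $Z\cup\{b\}$ with the color of~$b$; note that $z_1,z_2\notin Z$ because $K$ is tight.
If all angles at $b$ were filled, this would be true of every face at $b$, and we could add $b$ to~$Z$.
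\end{proof}

\section{A global planarity bound}\label{sec:density}

A difficult face can be reached by a matching in two ways: with the help of a vertex of $A$, or from within a nontrivial component.
A vertex of $A$ can serve one face, and a component $K$ can serve $|K|-1$ faces.
We show that planarity makes this supply sufficient for every family of difficult faces.

For such a family $\cQ$, let $S(\cQ)\subseteq A$ be the set of targets of the outer exits of its faces.
Let $\cK(\cQ)$ be the set of components that contain an inner exit of one of its faces.
All these components are nontrivial and tight.

\begin{lemma}\label{lem:density}
Every nonempty family $\cQ$ of difficult faces satisfies
\[
|\cQ|\;\le\;|S(\cQ)|+\sum_{K\in\cK(\cQ)}\bigl(|K|-1\bigr)\;-\;2 .
\]
\end{lemma}

\begin{proof}
Write $S=S(\cQ)$ and $\cK=\cK(\cQ)$.
We build an auxiliary plane multigraph~$B$.
It contains the vertices of $S$ and the graphs $K\in\cK$, drawn as in $G$, and a new vertex $v_Q$ inside every face $Q\in\cQ$.
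Its only other edges are the following \emph{spokes}.
\begin{itemize}
\item If an edge $e$ of $Q\in\cQ$ has an outer exit $az$, we draw a spoke from $v_Q$ through the midpoint of $e$, and then through the other face of $e$ to the target~$z$.
\item If $a$ is the base of an inner exit of an edge of $Q\in\cQ$, we draw a spoke from $v_Q$ to $a$ inside~$Q$.
A double corner receives only one spoke from~$v_Q$.
\end{itemize}
These can be drawn without crossings.
Inside a face of $\cQ$ the spokes form a star, as a face containing an exit is not difficult.
Inside any other face, a spoke can follow closely the part of the boundary formed by a half of $e$ and the exit~$az$.
Two such parts could overlap in more than an endpoint only if the same edge $az$ were an outer exit in both directions.
This is impossible, because the base of an outer exit is in $D$ and its target is in~$A$.
Finally, spokes cross only bichromatic edges of $G$, and these do not belong to~$B$.

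Every connected part of $B$ is the auxiliary graph of a nonempty subfamily of $\cQ$, and the inequalities for these subfamilies imply the one for~$\cQ$.
So we may assume that $B$ is connected.

Let $s$ be the number of spokes.
For $K\in\cK$, let $\tau_K$ be the number of angles of $K$ filled by faces of $\cQ$, and let $\rho_K$ be the number of faces of $B$ whose facial walk lies entirely in~$K$.
Every edge of a face of $\cQ$ gives a spoke, and two edges give the same spoke only at a double corner.
Hence every $v_Q$ has degree at least $2$, and
\begin{equation}\label{eq:spokes}
s\;\ge\;4|\cQ|-\sum_{K\in\cK}\tau_K .
\end{equation}

\smallskip\noindent\emph{Step 1: a facial walk of $B$ that uses a spoke makes at least four steps along spokes.}
Each visit to a vertex of the form $v_Q$ accounts for two such steps.
Suppose that a facial walk makes exactly one such visit.
Then it consists of two distinct spokes that are consecutive at some $v_Q$, and of a walk between their other ends that uses no spoke.
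So these ends either lie in one component $K\in\cK$, or they are the same vertex of~$S$.
The former is impossible: $Q$ has at most one vertex in $K$, and so at most one spoke joins $v_Q$ to~$K$.
In the latter case the two spokes cross consecutive edges of $Q$, since any edge of $Q$ between them would give a spoke between them.
This contradicts Lemma~\ref{lem:outer}.

Each spoke is traversed twice by the facial walks, and a facial walk without spokes lies in one member of~$\cK$.
Thus $B$ has at most $s/2+\sum_K\rho_K$ faces.
Euler's formula and \eqref{eq:spokes} give
\begin{align}
2&\le\Bigl(|\cQ|+|S|+\sum_{K\in\cK}|K|\Bigr)-\Bigl(s+\sum_{K\in\cK}|E(K)|\Bigr)+\Bigl(\frac s2+\sum_{K\in\cK}\rho_K\Bigr)\notag\\
&\le-|\cQ|+|S|+\sum_{K\in\cK}\Bigl(|K|-|E(K)|+\rho_K+\frac{\tau_K}2\Bigr).\label{eq:euler}
\end{align}

\smallskip\noindent\emph{Step 2: every $K\in\cK$ satisfies $\tau_K+2\rho_K\le2|E(K)|-2$.}
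If $\rho_K=0$, then Lemma~\ref{lem:angles} gives $\tau_K\le2|E(K)|-|K|$, which is enough.
Let $\rho_K\ge1$.
The graph $K$ is simple and triangle-free and has minimum degree at least $2$, so each of its facial walks has length at least~$4$.
Hence the faces counted by $\rho_K$ occupy at least $4\rho_K$ angles of~$K$.
None of these angles contains a spoke, while each angle counted by $\tau_K$ does.
Therefore $\tau_K+4\rho_K\le2|E(K)|$, and the claim follows.

\smallskip
By Step 2, the term for $K$ in \eqref{eq:euler} is at most $|K|-1$.
This proves the lemma.
\end{proof}

\section{Completing the proof}\label{sec:completing}

It remains to turn Lemma~\ref{lem:density} into a matching.

\begin{theorem}[Combinatorial part of Theorem~\ref{thm:main}]\label{thm:comb}
Every plane graph $G$ with $n$ vertices satisfies $g(G)\le\lfloor n/3\rfloor$.
If $n\ge3$ and $G$ has an edge, then $G$ can be guarded by at most $\lfloor n/3\rfloor$ edges.
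\end{theorem}

\begin{proof}
The second statement follows from the first by Observation~\ref{obs:basic}\,a), unless $G$ is a forest.
A forest has a single face, which is guarded by any edge.

We prove the first statement by induction on~$n$.
For $n\le3$, only the triangle has a cycle, and one edge suffices for it.
By Lemma~\ref{lem:reduce} we may now assume that $G$ is irreducible, and so its basic cycles are exactly its face boundaries.
Fix a good coloring of $G$ by Lemma~\ref{lem:coloring}, and adopt the notation of Section~\ref{sec:difficult}.

Consider one copy of each vertex of $A$ and $|K|-1$ copies of each component~$K$.
Offer to a difficult face $Q$ the vertices of $S(\{Q\})$ and all copies of the components in $\cK(\{Q\})$.
Lemma~\ref{lem:density} verifies the condition of Hall's theorem.
We can thus assign every difficult face $Q$ either to the target of one of its outer exits, or to a component containing a vertex of $Q$, in such a way that each vertex of $A$ receives at most one face and each component $K$ at most $|K|-1$ faces.

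Let $J$ be the bipartite graph between $A$ and the components, in which $z\in A$ is adjacent to $K$ if $H$ has an edge from $z$ to~$K$.
For a face assigned to the target $z$ of its outer exit $az$, call the component of $a$ \emph{requested}.
Distinct faces use distinct targets, so $J$ has a matching that covers all requested components.
We enlarge it to a maximum matching $N$ of $J$ along augmenting paths, which never uncovers a vertex.
Then $N$ covers all requested components and, by Theorem~\ref{thm:GE}\,c), all of~$A$.

We now choose a vertex $r_K$ in every component~$K$.
\begin{itemize}
\item If $N$ matches $K$ to $z\in A$, then $r_K$ is a vertex of $K$ adjacent to $z$ in~$H$.
\item If $K$ is not covered by $N$ and is not tight, then $r_K$ is the vertex of $K$ in~$Z$.
\item If $K$ is not covered by $N$ and is tight, then $r_K$ is a vertex of $K$ lying on no face assigned to~$K$.
It exists because each of these at most $|K|-1$ faces has only one vertex in~$K$.
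\end{itemize}
Let $M$ consist of the edges $zr_K$ from the first item, a perfect matching of $K-r_K$ for every component $K$, and a perfect matching of $H[C]$.
These exist by Theorem~\ref{thm:GE}, and $M$ is a matching of~$H$.
The vertices outside $V(M)\cup Z$ are exactly the vertices $r_K$ of the third item.

We claim that every face has a vertex in $V(M)\cup Z$.
Otherwise all vertices of some face $Q$ are as in the third item.
They lie in pairwise distinct tight components, so $Q$ is difficult.
If $Q$ was assigned to a vertex of $A$, then one of these components is requested and hence covered by $N$, a contradiction.
If $Q$ was assigned to a component $K$, then its vertex in $K$ is $r_K$, contrary to the choice of~$r_K$.

Together with (Z2), this verifies the assumptions of Observation~\ref{obs:three}, and so $g(G)\le\lfloor n/3\rfloor$.
\end{proof}

\section{Finding the guards algorithmically}\label{sec:algorithm}

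All choices in the proof are constructive.
We only have to check that its two recursions stay small.

\begin{theorem}[Algorithmic part of Theorem~\ref{thm:main}]
The guarding edges of Theorem~\ref{thm:comb} can be computed from the plane graph $G$ in polynomial time.
\end{theorem}

\begin{proof}
The algorithm has three phases.
\begin{enumerate}[(i)]
\item We discard isolated vertices and solve graphs on at most three vertices directly.
Otherwise we test all sets of at most three vertices for a separation as in Lemma~\ref{lem:reduce}.
If there is one, we output the edges prescribed there and recurse on at most two edge-disjoint subgraphs with fewer vertices.
This recursion has depth at most $n$, and each of its levels contains at most $|E(G)|$ graphs with an edge.
The irreducible graphs that arise are passed to the next two phases.

\item We compute a good coloring by following the proof of Lemma~\ref{lem:coloring}.
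Each map is colored only once: in Case~I, the coloring of $G_1$ tells us which statement to apply to~$G_2$.
Case~I has $|E(G_1)|+|E(G_2)|=|E(G)|$ and Case~II removes an edge, so there are $O(n)$ calls.
Each call in Case~III uses the algorithm of Theorem~\ref{thm:4CT} once.

\item We compute the Gallai--Edmonds decomposition of $H$, build $Z$ greedily, and list the difficult faces with their exits.
The assignment of faces and the matching $N$ are found by bipartite matching, and the rest of $M$ by the algorithm of Edmonds~\cite{Edmonds}.
We output the smallest of the three sets of Observation~\ref{obs:three}.\qedhere
\end{enumerate}
\end{proof}

\section{Concluding remarks and questions}

Theorem~\ref{thm:main} determines the worst-case number of edge guards for plane graphs exactly, for every $n\ge3$.
For more restricted classes the answer is still unknown.
The results of~\cite{ERC,JU} place it, up to additive constants, between $2n/7$ and $n/3$ for triangulations, and between $n/4$ and $n/3$ for quadrangulations.
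In Observation~\ref{obs:three}, an unmatched vertex of $Z$ need not be paid for at all if its faces are reached by the matching.
Can this saving be made linear in $n$ for these two classes?

We have made no attempt to optimize the running time, and it would be interesting to know whether $\lfloor n/3\rfloor$ guards can be found in linear time.

Finally, one may ask about other surfaces.
The count in Lemma~\ref{lem:density} depends on the surface mainly through Euler's formula, whereas Lemmas~\ref{lem:reduce} and~\ref{lem:coloring} use the sphere in a more essential way.
Do $n/3+O(1)$ edges guard every simple $n$-vertex graph embedded in a fixed surface?

\end{document}
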